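\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}[thmi]{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ques}{Question}

\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Non-uniquely ergodic Morse directions via flat geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only flat geometry and two classical formulas for extremal length, we construct logarithmically contracting Teichm\"uller geodesic rays with minimal non-uniquely ergodic vertical foliations in every genus at least two. This gives a short proof, and a sharper form, of the theorem of Durham--Wu--Zhu that sublinearly Morse rays need not be uniquely ergodic.
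\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and give its Teichm\"uller space $\Teich(S)$ the Teichm\"uller metric $d$. A geodesic ray in $\Teich(S)$ can be well behaved in a dynamical sense, by having a uniquely ergodic vertical foliation. It can also be well behaved in a coarse sense, by being \emph{sublinearly Morse} \cite{QR,QRT}. The rays tracked by suitable random walks of the mapping class group have both properties, the first by Kaimanovich--Masur \cite{KM} and the second by Gekhtman--Qing--Rafi \cite{GQR}. Durham--Zalloum \cite[Question 2]{DZ} asked whether the two can be separated:

\begin{ques}
Can a sublinearly Morse Teichm\"uller ray have a vertical foliation that is not uniquely ergodic?
\end{ques}

Durham--Wu--Zhu \cite{DWZ} showed that it can. Their examples lie in genus two and are $\log^{2p}$-Morse for some $p=p(S)$. Their proof starts from the slit curve estimates of Chaika--Masur--Wolf \cite{CMW}. It converts short curves into large subsurface projections, runs an inductive passing-up argument to obtain progress in the curve graph, and ends with the distance formula and a hierarchical criterion from \cite{DZ}.

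We give a direct proof that uses none of these tools and removes the power of the logarithm. Below, $\log$ as a sublinear function means $t\mapsto\log(e+t)$.

\begin{thmi}\label{thm:main}
For every closed oriented surface $S$ of genus at least two, $\Teich(S)$ contains a geodesic ray $\gamma$ that is $\log$-contracting, and hence $\log$-Morse, and whose vertical foliation is minimal and not uniquely ergodic.
\end{thmi}

The same estimates give the consequence drawn in \cite[Corollary 2]{DWZ}, with an explicit rate.

\begin{cori}\label{cor:diverge}
There is a ray $\gamma'$ with the same topological vertical foliation as $\gamma$ such that $d(\gamma(t),\gamma'(t))\to\infty$ and $d(\gamma(t),\gamma'(t))=O(\log t)$.
\end{cori}

Our surface is one of the slit torus examples of Veech \cite{Vee}, and Lemma \ref{lem:nue} is his argument for non-ergodicity. We use the same rotation number as \cite{DWZ}, with a different slit. Cheung \cite{Che} studied the divergence of such rays through their shortest saddle connections, as we do, and \cite{DZ} pointed to his work as evidence for a positive answer to the question.

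The passage from intersection numbers to contraction follows Minsky's proof that thick geodesics are contracting \cite{Min}; see also \cite{LRT}. Crossings of nearly horizontal and nearly vertical segments are used to bound intersection numbers in \cite{MM}, and a grid of such segments appears in the proof in \cite{DWZ} that distant slit curves fill. What we add is a parity argument on the double cover (Lemma \ref{lem:cross}), which makes Minsky's method effective along a ray that leaves the thick part.

Apart from textbook facts on continued fractions and flat surfaces, the proof of Theorem \ref{thm:main} quotes three results. They are Kerckhoff's formula, the Gardiner--Masur formula, and the fact that $\kappa$-contracting implies $\kappa$-Morse in any proper geodesic space.

\section{Informal discussion of the argument}

A ray with a non-uniquely ergodic vertical foliation leaves every compact subset of moduli space \cite{Mas}, so Minsky's theorem does not apply to it. Our ray leaves slowly: at time $t$, its saddle connections are no shorter than a fixed power of $1/t$.

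Suppose that a point of $\Teich(S)$ projects to the ray somewhat before time $t$. Then a curve that nearly realizes its distance to $\gamma(t)$ is almost horizontal at time $t$. A point projecting somewhat after time $t$ gives an almost vertical curve in the same way. These two curves intersect as often as their lengths allow, up to a factor polynomial in $t$. Teichm\"uller distance is the logarithm of a ratio of lengths, so going from one point to the other by way of $\gamma(t)$ wastes only $O(\log t)$. Contraction follows from this.

\section{The Teichm\"uller geodesic and its saddle connections}\label{sec:ray}

\subsection{Setup and notation}

Let $\theta\in(0,1)$ have continued fraction expansion $[1,4,9,\dots,k^2,\dots]$ and convergents $p_k/q_k$. Thus $q_0=q_1=1$ and $q_{k+1}=(k+1)^2q_k+q_{k-1}$, so for $k\ge1$,
\begin{equation}\label{eq:ratio}
4\le (k+1)^2\le q_{k+1}/q_k\le (k+2)^2 .
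\end{equation}
Put $\epsilon_k=|p_k-q_k\theta|$. We use two standard facts \cite{Khi}, valid for $k\ge1$ and $(p,q)\in\Z^2\setminus\{0\}$:
\begin{equation}\label{eq:cf}
\frac1{2q_{k+1}}<\epsilon_k<\frac1{q_{k+1}},
\qquad\qquad
|p-q\theta|\ge\epsilon_k\ \text{ if }\ |q|<q_{k+1}.
\end{equation}
Set $b_k=2\sum_{j\ge k}\epsilon_j$ and $b=b_1$. By \eqref{eq:ratio} and \eqref{eq:cf},
\begin{equation}\label{eq:bk}
1/q_{k+1}<b_k<3/q_{k+1}.
\end{equation}
In particular, $0<b<1$.

Let $\Lambda_0=\{(p-q\theta,q):p,q\in\Z\}$. The slit $I=[0,b]\times\{0\}$ embeds in the torus $T_0=\R^2/\Lambda_0$. If $S$ has genus $n+1$, choose a sublattice $\Lambda\subset\Lambda_0$ of index $n$ and let $T=\R^2/\Lambda$. (In genus two, $T=T_0$.) Cut two copies of $T$ along the $n$ lifts of $I$ and glue them crosswise. The resulting translation surface $X$ is a double cover of $T$, branched over the $2n$ endpoints of the slits, so it has genus $n+1$ and we identify it with $S$. We call the two copies of $T$ \emph{sheets}, and write $\sigma$ for the involution exchanging them.

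Our ray $\gamma(t)$, $t\ge0$, is the conformal structure of $g_tX$, where $g_t=\mathrm{diag}(e^t,e^{-t})$.

\begin{lem}\label{lem:nue}
There is a measurable union of vertical leaves $U\subset X$ with half the area of $X$. Hence the vertical foliation is not uniquely ergodic.
\end{lem}

\begin{proof}
Let $\phi_s$ be the upward flow on $T_0$. The intervals $I_k=[b_{k+1},b_k)\times\{0\}$ partition the interior of $I$, and $I_k$ has length $2\epsilon_k$. The map $\phi_{q_k}$ is a horizontal translation by $\pm\epsilon_k$, so it carries one half $J_k$ of $I_k$ onto the other half. Define
\[
f_k(z)=\#\{s\in(-q_k,0]:\phi_s(z)\in J_k\},\qquad f=\sum_{k\ge1}f_k .
\]
Since $\int_{T_0}f_k=q_k\epsilon_k<(k+1)^{-2}$, the function $f$ is finite almost everywhere.

As $z$ moves upward, $f_k$ rises by one when $z$ reaches $J_k$, falls by one when $z$ reaches $\phi_{q_k}(J_k)$, and is otherwise constant. So along almost every leaf, $f$ changes parity exactly at the crossings of $I$. These are also the moments at which a lift of the leaf to $X$ changes sheet. Pull $f$ back to $X$, and let $\iota\in\{0,1\}$ record the sheet. Then the parity of $f+\iota$ is constant along almost every leaf of $X$, and $\sigma$ reverses it. Take $U$ to be the union of the leaves on which it is even. The transverse measure $|dx|$ and its restriction to $U$ are not proportional.
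\end{proof}

\subsection{Saddle connections along the ray}

The branch points lift to the subset $\Lambda_0\cup((b,0)+\Lambda_0)$ of the plane. The nonzero differences between these points form the set
\[
\Omega=(\Lambda_0\setminus\{0\})\ \cup\ \pm\big((b,0)+\Lambda_0\big),
\]
which contains $\Lambda\setminus\{0\}$ and the holonomy of every saddle connection of $X$. For $u=(u_1,u_2)$, write $|u|=\max(|u_1|,|u_2|)$.

\begin{prop}\label{prop:slow}
If $u\in\Omega$ and $t\ge\log q_4$, then $|g_tu|\ge(t+3)^{-4}$.
\end{prop}

\begin{proof}
Let $k\ge4$ and $t_k=\log q_k$. A nonzero vector of $\Lambda_0$ either has $|q|\ge q_k$ or, by \eqref{eq:cf}, has $|p-q\theta|\ge\epsilon_{k-1}>1/(2q_k)$. So every nonzero vector of $g_{t_k}\Lambda_0$ has norm at least $1/2$.

For each $j\ge1$, the lattice $\Lambda_0$ contains a vector $(\epsilon_j,\pm q_j)$. Subtracting twice each of those with $j<k$ from $(b,0)$ gives a vector $w\in(b,0)+\Lambda_0$ with $w_1=b_k$ and $|w_2|\le2\sum_{1\le j<k}q_j\le3q_{k-1}$. By \eqref{eq:ratio} and \eqref{eq:bk},
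\[
q_k/q_{k+1}\le|g_{t_k}w|\le3/k^2\le1/4 .
\]
Every other vector in the coset $g_{t_k}(w+\Lambda_0)$ therefore has norm at least $1/4$. Hence $|g_{t_k}u|\ge q_k/q_{k+1}$ for all $u\in\Omega$, and for $t_k\le t\le t_{k+1}$ we get
\[
|g_tu|\ge(q_k/q_{k+1})^2\ge(k+2)^{-4}.
\]
Finally, $t\ge t_k\ge(k-1)\log4\ge k-1$.
\end{proof}

\begin{lem}\label{lem:minimal}
The vertical foliation of $X$ is minimal.
\end{lem}

\begin{proof}
A vertical saddle connection would shrink like $e^{-t}$, contrary to Proposition \ref{prop:slow}. A direction without saddle connections is minimal \cite[Section 1]{MT}.
\end{proof}

From now on we rescale $X$, and with it $\Lambda$ and $\Omega$, so that $X$ has area one. This does not change $\gamma$, and $\Lambda$ now has covolume $1/2$.

\begin{defin}
For $N\ge64$, a time $t$ is \emph{$N$-good} if $|g_su|\ge1/N$ whenever $u\in\Omega$ and $|s-t|\le6\log N$.
\end{defin}

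By Proposition \ref{prop:slow}, there is a $t_*$ such that
\begin{equation}\label{eq:good}
\text{every $t\ge t_*$ is $t^5$-good.}
\end{equation}

\section{Intersection numbers along the ray}\label{sec:int}

Throughout this section we fix an $N$-good time $t$ and work on $g_tX$. We keep the names $T$, $\Lambda$, $\Omega$ for their images under $g_t$, so that
\begin{equation}\label{eq:local}
|g_su|\ge1/N\qquad\text{for $u\in\Omega$ and $|s|\le6\log N$.}
\end{equation}

Each essential closed curve has a shortest representative that is a chain of saddle connections, and this chain remains shortest along the whole ray. From here on, $\alpha$ and $\beta$ denote essential simple closed curves, represented by such chains. Write $\ell(\alpha)$ for the flat length, and $h(\alpha)=\int_\alpha|dx|$ and $v(\alpha)=\int_\alpha|dy|$ for the horizontal and vertical lengths. Then $\max(h,v)\le\ell\le h+v$.

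For $x\in\Teich(S)$, let $E_x(\alpha)=\sqrt{\Ext_x(\alpha)}$ be the square root of the extremal length, and abbreviate $E=E_{\gamma(t)}$. Since the flat metric has area one, the definition of extremal length gives $\ell\le E$. The section is devoted to the following estimate.

\begin{prop}\label{prop:int}
If $v(\alpha)\le N^{-16}E(\alpha)$ and $h(\beta)\le N^{-16}E(\beta)$, then
\[
i(\alpha,\beta)\ge\frac{E(\alpha)E(\beta)}{16N^{16}} .
\]
\end{prop}

We will need the formulas of Kerckhoff \cite{Ker} and Gardiner--Masur \cite[Theorem 5.1]{GM}, which hold for all $x,y\in\Teich(S)$:
\begin{align}
e^{d(x,y)}&=\sup_\alpha\ E_y(\alpha)/E_x(\alpha),\label{eq:K}\\
E_x(\alpha)&=\sup_\beta\ i(\alpha,\beta)/E_x(\beta).\label{eq:GM}
\end{align}

We also recall how intersection numbers are read from flat geodesics; see \cite{Str,DLR} for background. The number $i(\alpha,\beta)$ counts, up to deck transformations, the pairs of lifts of $\alpha$ and $\beta$ to the universal cover whose ends are linked. Linked lifts must meet. Conversely, the universal cover is $\mathrm{CAT}(0)$, so two lifts that cross transversally at a regular point meet nowhere else and are linked. Hence $i(\alpha,\beta)$ is at least the number of transverse crossings of $\alpha$ and $\beta$ at regular points, counted with multiplicity.

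\begin{lem}\label{lem:ext}
For every $\alpha$, we have $E(\alpha)\le N^3\ell(\alpha)$.
\end{lem}

\begin{proof}
By \eqref{eq:local}, every essential loop has length at least $1/N$. Cut $\alpha$ into at most $3N\ell(\alpha)$ arcs shorter than $1/(2N)$, and do the same for any other curve $\beta$. A lift of an arc of $\alpha$ meets at most one lift of a given arc of $\beta$, since otherwise a nontrivial deck transformation would move a point by less than $1/N$. So each pair of arcs accounts for at most one linked pair of lifts, and
\[
i(\alpha,\beta)\le9N^2\ell(\alpha)\ell(\beta)\le N^3\ell(\alpha)E(\beta).
\]
Now apply \eqref{eq:GM}.
\end{proof}

Consider a straight segment with holonomy $u$ and no cone point in its interior. Call it \emph{wide} if $|u_1|=N^5$ and $|u_2|\le N^{-2}$, and \emph{tall} if $|u_2|=N^5$ and $|u_1|\le N^{-2}$.

\begin{lem}\label{lem:many}
If $v(\alpha)\le N^{-16}E(\alpha)$, then $\alpha$ contains at least $E(\alpha)/(4N^8)$ wide segments that do not overlap in its parametrization. The same holds with $h$ in place of $v$ and tall in place of wide.
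\end{lem}

\begin{proof}
Let $u$ be the holonomy of a saddle connection of $\alpha$. If $|u_1|>N^{12}|u_2|$, then \eqref{eq:local} with $s=-6\log N$ says that $N^{-6}|u_1|\ge1/N$. So $|u_1|\ge N^5$, and the saddle connection contains $\lfloor|u_1|/N^5\rfloor\ge|u_1|/(2N^5)$ non-overlapping wide segments. Thus, whatever its slope, it contains at least $(|u_1|-N^{12}|u_2|)/(2N^5)$ of them. Sum over the saddle connections of $\alpha$, and note that by Lemma \ref{lem:ext},
\[
h(\alpha)-N^{12}v(\alpha)\ge\ell(\alpha)-2N^{12}v(\alpha)\ge(N^{-3}-2N^{-4})E(\alpha)\ge\frac{E(\alpha)}{2N^3}.
\]
The second statement is symmetric.
\end{proof}

The next lemma is where the double cover is used.

\begin{lem}\label{lem:cross}
Every wide segment $H$ crosses every tall segment $V$ at a point interior to both.
\end{lem}

\begin{proof}
First, for $|s|\le6\log N$, every closed square of side $N$ meets every coset of $g_s\Lambda$. Indeed, by \eqref{eq:local} and Minkowski's theorem, a shortest nonzero vector of $g_s\Lambda$ has Euclidean length $\lambda\in[1/N,1]$. The lattice then lies on parallel lines $1/(2\lambda)\le N/2$ apart, with spacing $\lambda$ along each line. So every point of the plane is within $N/4+1/2\le N/2$ of the lattice.

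Put the origin at a lift of a branch point. By \eqref{eq:local}, the square $D=(-1/N,1/N)^2$ contains no other lift of a branch point. Project $V$ to $T$ and consider all the lifts of this projection to the plane. Their midpoints form a coset of $\Lambda$. The rectangle
\[
R=\Big[\frac1{4N},\frac3{4N}\Big]\times\Big[-\frac{N^4}2,\frac{N^4}2\Big]
\]
is sent by $g_{3\log N}$ to a rectangle with sides $N^2/2$ and $N$, so $R$ contains one of these midpoints. Since $V$ is tall, the corresponding lift lies in the strip $0<u_1<1/N$ and crosses $D$ from bottom to top. Using $-R$, we find a second lift that crosses $D$ to the left of the origin. Symmetrically, two lifts of the projection of $H$ cross $D$ from side to side, one above the origin and one below. These four segments cut out a parallelogram $Q\subset D$ with one corner in each open quadrant (Figure \ref{fig:parity}). As $Q$ surrounds exactly one branch point, the loop $\partial Q$ has no closed lift to $g_tX$.

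Each side of $Q$ comes with a lift to $g_tX$ that is a subsegment of $H$ or of $V$. At each corner, the endpoints of the two adjacent lifts either coincide or are exchanged by $\sigma$. If they were exchanged at all four corners, then applying $\sigma$ to the two subsegments of $H$ would produce a closed lift of $\partial Q$. So they coincide at some corner, and $H$ crosses $V$ there.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw[dashed] (-1.3,-1.3) rectangle (1.3,1.3);
\draw[blue,thick] (0.60,-1.7)--(0.74,1.7) node[above]{$V$};
\draw[blue,thick] (-0.80,-1.7)--(-0.66,1.7) node[above]{$V$};
\draw[red,thick] (-1.7,0.62)--(1.7,0.76) node[right]{$H$};
\draw[red,thick] (-1.7,-0.74)--(1.7,-0.60) node[right]{$H$};
\filldraw (0,0) circle (1.3pt);
\node at (0.32,0.3) {$Q$};
\node at (-1.6,1.3) {$D$};
\end{tikzpicture}
\caption{Two passes of $H$ and two passes of $V$ enclose a single branch point. At some corner they lie on the same sheet.}
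\label{fig:parity}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:int}]
By Lemma \ref{lem:many}, the curve $\alpha$ contains at least $E(\alpha)/(4N^8)$ non-overlapping wide segments, and $\beta$ contains at least $E(\beta)/(4N^8)$ non-overlapping tall ones. By Lemma \ref{lem:cross}, each pair contributes a transverse crossing at a regular point.
\end{proof}

\section{Establishing sublinear Morseness}

Let $\kappa:[0,\infty)\to[1,\infty)$ be increasing, concave and sublinear. For a geodesic ray $\gamma$ in a proper geodesic space, write $\|x\|=d(\gamma(0),x)$, and let $\pi(x)$ be the set of points of $\gamma$ closest to $x$. We recall the definitions from \cite{QR,QRT}.

\begin{defin}
The ray $\gamma$ is \emph{$\kappa$-contracting} if there is a constant $c$ such that
\[
d(x,y)\le d(x,\gamma)\quad\Longrightarrow\quad\diam\big(\pi(x)\cup\pi(y)\big)\le c\,\kappa(\|x\|).
\]
It is \emph{$\kappa$-Morse} if there is a proper function $m$ such that, for every $r>0$ and every sublinear $\kappa'$, there is an $R$ with the following property. Let $\xi$ be a $(K,C)$-quasi-geodesic ray from $\gamma(0)$ with $m(K,C)\le r/(2\kappa(r))$, whose first point of norm $R$ lies within $\kappa'(R)$ of $\gamma$. Then $d(x,\gamma)\le m(K,C)\kappa(\|x\|)$ for all points $x$ of $\xi$ up to its first point of norm $r$.
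\end{defin}

The second definition enters only through the following general fact, proved in \cite[Appendix]{QRT} and stated in this form in \cite[Section 2]{GQR}.

\begin{thm}[Qing--Rafi--Tiozzo]\label{thm:QRT}
In a proper geodesic metric space, every $\kappa$-contracting geodesic ray is $\kappa$-Morse.
\end{thm}

We return to our ray $\gamma$, and turn Proposition \ref{prop:int} into a reverse triangle inequality.

\begin{prop}\label{prop:reverse}
Let $t$ be $N$-good, and put $z=\gamma(t)$ and $r=17\log N$. Suppose that $\gamma(s)\in\pi(x)$ and $\gamma(s')\in\pi(y)$, where $s\le t-r$ and $s'\ge t+r$. Then
\[
d(x,y)\ge d(x,z)+d(z,y)-r .
\]
\end{prop}

\begin{proof}
By \eqref{eq:K}, we can choose curves $\alpha$ and $\beta$ with
\[
e^{d(x,z)}E_x(\alpha)\le2E_z(\alpha),\qquad e^{d(y,z)}E_y(\beta)\le2E_z(\beta).
\]
Measure $h$ and $v$ at time $t$. At time $s$, the vertical length of $\alpha$ is $e^{t-s}v(\alpha)$. Since $d(x,\gamma(s))\le d(x,z)$, formula \eqref{eq:K} gives
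\[
N^{17}v(\alpha)\le e^{t-s}v(\alpha)\le E_{\gamma(s)}(\alpha)\le e^{d(x,z)}E_x(\alpha)\le2E_z(\alpha).
\]
In the same way, $N^{17}h(\beta)\le2E_z(\beta)$. So Proposition \ref{prop:int} applies. Together with \eqref{eq:GM} and \eqref{eq:K}, it yields
\begin{align*}
\frac{E_z(\alpha)E_z(\beta)}{16N^{16}}\le i(\alpha,\beta)\le E_x(\alpha)E_x(\beta)
&\le e^{d(x,y)}E_x(\alpha)E_y(\beta)\\
&\le4e^{d(x,y)-d(x,z)-d(z,y)}E_z(\alpha)E_z(\beta).
\end{align*}
Take logarithms and use $64N^{16}\le e^r$.
\end{proof}

Since $\Teich(S)$ is proper and geodesic, Theorem \ref{thm:main} now follows from Lemmas \ref{lem:nue} and \ref{lem:minimal}, Theorem \ref{thm:QRT}, and the next statement.

\begin{thm}
The ray $\gamma$ is $\log$-contracting.
\end{thm}

\begin{proof}
Suppose that $d(x,y)\le d(x,\gamma)$, and let $\gamma(s)\in\pi(x)$ and $\gamma(s')\in\pi(y)$. It suffices to bound $|s-s'|$ by a fixed multiple of $\log(e+\|x\|)$. Put $t=(s+s')/2$. We have $s\le2\|x\|$ and $s'\le2\|y\|\le4\|x\|$, so $t\le3\|x\|$.

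If $t<t_*$, then $|s-s'|<2t_*$. Otherwise $t$ is $t^5$-good by \eqref{eq:good}, and we put $r=85\log t$. If $|s-s'|\ge2r$, then Proposition \ref{prop:reverse}, with the roles of $x$ and $y$ exchanged if necessary, gives
\[
d(x,\gamma)\ge d(x,y)\ge d(x,\gamma)+d(\gamma(t),y)-r .
\]
Thus $y$ lies within $r$ of $\gamma(t)$, and hence also within $r$ of its closest point $\gamma(s')$. So $|s-s'|=2|s'-t|\le4r$. Therefore, whenever $t\ge t_*$,
\[
|s-s'|\le4r\le340\log(3\|x\|).\qedhere
\]
\end{proof}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary \ref{cor:diverge}]
Let $\nu$ be twice the restriction of the transverse measure $|dx|$ to the set $U$ of Lemma \ref{lem:nue}. It has no atoms, and it has full support by minimality. Replacing $|dx|$ by $\nu$ therefore defines a translation surface $X'$ of area one with the same horizontal and vertical leaves as $X$. Let $\gamma'$ be its ray. Lenzhen--Masur \cite[Theorem A]{LM} proved that two rays with the same minimal topological vertical foliation diverge if their transverse measures are not mutually absolutely continuous. So $d(\gamma(t),\gamma'(t))\to\infty$.

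Now let $t\ge t_*$, $N=t^5$ and $\nu_t=e^t\nu$. If $H$ is a wide segment in $g_tX$, then by Lemma \ref{lem:cross} the vertical segments of length $N^5$ starting on $H$ cover almost all of the surface. Computing area in $g_tX'$ gives $\nu_t(H)\ge N^{-5}$. By Lemma \ref{lem:many}, every curve $\alpha$ therefore satisfies
\[
v(\alpha)>N^{-16}E_{\gamma(t)}(\alpha)\qquad\text{or}\qquad\nu_t(\alpha)\ge E_{\gamma(t)}(\alpha)/(4N^{13}).
\]
The chain representing $\alpha$ is quasi-transverse to both foliations, so it minimizes both $v$ and $\nu_t$ in its homotopy class \cite[Expos\'e 5]{FLP}. Both numbers are thus lower bounds for the flat length of $\alpha$ on $g_tX'$, and hence for $E_{\gamma'(t)}(\alpha)$. It follows that $E_{\gamma(t)}(\alpha)\le N^{16}E_{\gamma'(t)}(\alpha)$ for all $\alpha$, and \eqref{eq:K} gives $d(\gamma(t),\gamma'(t))\le80\log t$.
\end{proof}

\end{document}
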